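\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,top=28mm,bottom=32mm,left=28mm,right=28mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of central mixing for direct products\\[0.5ex]
of virtually solvable minimax groups}
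\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $\Gamma$ be a direct product of non-abelian finitely generated virtually solvable minimax groups whose $\Q$-algebraic hulls have $\Q$-indecomposable identity components. Der\'e and Vandermeersch showed that the monomorphisms of $\Gamma$ are exactly the products $\theta\cdot\zeta$ of a monomorphism permuting the factors and an off-diagonal central endomorphism. We give a short proof of their theorem in full, including uniqueness and the criterion for being an automorphism.

Both directions follow from one form of Fitting's lemma, applied to the hulls themselves. No Lie algebras or Krull--Schmidt theorem are needed, and disconnected hulls require no extra argument. We use only the definition of the hull and textbook facts about linear algebraic groups and Hirsch length.
\end{abstract}

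\section{Introduction}

An endomorphism $\varphi$ of a direct product $G=G_1\times\cdots\times G_r$ is a matrix of homomorphisms $\varphi_{ji}\colon G_i\to G_j$. If the factors are non-abelian and indecomposable in a suitable sense, one expects the invertible matrices to be very sparse.

\medskip
\noindent\textbf{Question.} \textit{When does every automorphism of $G$ have one isomorphism in each row and each column, with all remaining entries central?}
\medskip

For directly indecomposable finite groups, this shape was established by Bidwell, Curran and McCaughan \cite{BCM06} and Bidwell \cite{Bid08}. Senden \cite[Theorem~3.1]{Sen} obtained it for finitely generated torsion-free nilpotent groups with indecomposable rational Mal'cev completions. Der\'e and Vandermeersch \cite{DV26} call this shape, together with its converse, the \emph{Central Mixing Property}. Their main theorem proves it for finitely generated virtually solvable minimax groups, and for all monomorphisms. The purpose of this paper is to give a much shorter proof of that theorem.

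\subsection*{Main results}

\paragraph{Linear algebraic groups.} We first answer the question for a class of linear algebraic groups over a field $K\subset\mathbb C$. The groups need not be connected or solvable.

\begin{letterthm}\label{thm:A}
Let $\G=\G_1\times\cdots\times\G_r$ be a direct product of non-abelian $K$-groups. Suppose that each $\G_i$ has no non-trivial finite normal subgroup and that each $\G_i^\circ$ is $K$-indecomposable. For every $K$-automorphism $\Phi$ of $\G$ there is a permutation $\sigma\in\mathcal S_r$ such that $\Phi_{ji}\colon\G_i\to\G_j$ is a $K$-isomorphism if $j=\sigma(i)$, and has image in $Z(\G_j)$ otherwise.
\end{letterthm}

For connected groups, this is the forward half of \cite[Theorem~B]{DV26}.

\paragraph{Minimax groups.} The next statement is the main theorem of Der\'e and Vandermeersch \cite[Theorem~C]{DV26}. Hulls are recalled in Definition~\ref{def:hull}.

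\begin{letterthm}\label{thm:B}
Let $\Gamma_1,\ldots,\Gamma_r$ be non-abelian finitely generated virtually solvable minimax groups with $\Q$-algebraic hulls $\HH_1,\ldots,\HH_r$, and suppose that each $\HH_i^\circ$ is $\Q$-indecomposable. Put $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$. Every monomorphism $\varphi\colon\Gamma\to\Gamma$ can be written in exactly one way as $\varphi=\theta\cdot\zeta$, where:
\begin{enumerate}[label=\emph{(\arabic*)},ref=(\arabic*)]
\item\label{it:theta} $\theta$ is a monomorphism of $\Gamma$ and, for a unique $\sigma\in\mathcal S_r$ and all $i$, we have $\theta(\Gamma_i)\leq\Gamma_{\sigma(i)}$ and $\HH_i$ is $\Q$-isomorphic to $\HH_{\sigma(i)}$;
\item\label{it:zeta} $\zeta$ is a central endomorphism of $\Gamma$ with $\pi_{\sigma(i)}(\zeta(\Gamma_i))=\{e\}$ for all $i$.
\end{enumerate}
Conversely, $\theta\cdot\zeta$ is a monomorphism for every such pair. It is an automorphism if and only if $\theta$ is one, and in that case $\theta$ maps each $\Gamma_i$ isomorphically onto $\Gamma_{\sigma(i)}$.
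\end{letterthm}

\paragraph{The proof and earlier work.} The proof in \cite{DV26} begins with a Krull--Schmidt theorem for $K$-algebraic Lie algebras, modelled on \cite{FGH13}, and with a study of their abelian summands. The result is then lifted to connected groups, to disconnected groups, and finally to $\Gamma$. Infinite dihedral factors are treated separately.

We replace these steps by Lemma~\ref{lem:fitting}: a normal endomorphism of a factor is either an automorphism, or nilpotent and central. The lemma is used twice.
\begin{itemize}[leftmargin=1.8em]
\item The relation $\Phi\circ\Phi^{-1}=\mathrm{Id}$ expresses the identity of $\G_j$ as a pointwise product of normal endomorphisms. They cannot all be central, so one of them is surjective. This gives Theorem~\ref{thm:A}, and with it the factorization.
\item A homomorphism $\Gamma_i\to\mathbb Z$ that is non-zero on the center would produce a central endomorphism of $\HH_i$ that is not nilpotent. So there is no such homomorphism, and this gives the converse and the automorphism criterion.
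\end{itemize}

The tools are classical. Fitting's lemma for normal endomorphisms underlies the usual proof of the Krull--Remak--Schmidt theorem \cite[\S3.3]{Rob96}. It is applied to endomorphisms coming from $\varphi\circ\varphi^{-1}=\mathrm{Id}$ in \cite{Bid08,Sen}, and to Lie algebras in \cite{FGH13,DV26}. Senden's argument is the closest to ours: it works with the discrete nilpotent groups, finds an injective entry in each row, and then inducts on the number of distinct Hirsch lengths. The fact that central endomorphisms vanish on the center is also used in \cite{Sen,DV26}. Our contribution is the observation that the absence of finite normal subgroups makes Fitting's lemma valid on the whole hull, where it yields both directions at once.

To pass from $\Gamma$ to its hull, one needs to know that monomorphisms extend. This is a result of Der\'e and Pengitore \cite[Theorem~A]{DP}, which is quoted in \cite{DV26}. We include a proof in Subsection~\ref{subsec:hull}, so that the argument depends on neither paper.

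\section{Preliminaries}

\paragraph{Notation.} We write $\mathcal S_r$ for the symmetric group, $Z(G)$ for the center of $G$, and $\theta\cdot\zeta$ for the map $x\mapsto\theta(x)\zeta(x)$. Powers of an endomorphism denote iterates. An endomorphism $E$ of $G$ is called
\begin{itemize}[leftmargin=1.8em,itemsep=0pt]
\item \emph{normal} if $E(xyx^{-1})=xE(y)x^{-1}$ for all $x,y\in G$;
\item \emph{central} if $E(G)\leq Z(G)$;
\item \emph{nilpotent} if $E^n(G)=\{e\}$ for some $n\geq1$.
\end{itemize}
Central endomorphisms are normal. Normality is preserved by composition and by conjugation with automorphisms. If $\theta$ is an endomorphism and $\zeta$ is a central one, then $\theta\cdot\zeta$ is an endomorphism.

We regard the factors of $G=G_1\times\cdots\times G_r$ as subgroups, so the projections $\pi_i$ are normal endomorphisms of $G$. The \emph{components} of an endomorphism $\varphi$ are $\varphi_{ji}=\pi_j\circ\varphi|_{G_i}\colon G_i\to G_j$. For $i\neq k$, the images of $\varphi_{ji}$ and $\varphi_{jk}$ commute.

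\paragraph{Linear algebraic groups.} For a subfield $K\subset\mathbb C$, a \emph{$K$-group} is a Zariski closed subgroup $\G\leq\operatorname{GL}_n(\mathbb C)$ defined over $K$. Its identity component is $\G^\circ$. It is \emph{$K$-indecomposable} if it is not the direct product of two non-trivial closed $K$-subgroups. A bar denotes Zariski closure. We use the following standard facts in characteristic $0$; see \cite{Bor91}.
\begin{enumerate}[label=(F\arabic*),leftmargin=2.8em]
\item\label{F1} Descending chains of closed subgroups stabilize. Identity components, and kernels and images of $K$-morphisms, are closed $K$-subgroups. For a morphism $\Phi$ on $\G$ we have $\dim\G=\dim\Ker\Phi+\dim\Phi(\G)$. A bijective $K$-morphism is a $K$-isomorphism.
\item\label{F2} If $\Lambda\leq\operatorname{GL}_n(\Q)$, then $\overline\Lambda$ is a $\Q$-group, and it is virtually solvable if $\Lambda$ is. Morphisms map $\overline\Lambda$ onto the closure of the image of $\Lambda$. The closure of $[\Lambda,\Lambda]$ is $[\overline\Lambda,\overline\Lambda]$, which is connected if $\overline\Lambda$ is.
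\item\label{F3} The unipotent elements of a virtually solvable $K$-group $\G$ form a closed, connected, torsion-free normal subgroup, the unipotent radical $\U(\G)$. Every morphism $\Phi$ on $\G$ satisfies $\Phi(\U(\G))=\U(\Phi(\G))$.
\item\label{F4} If $\G$ is a connected $\Q$-group, then $\G/[\G,\G]$ is $\Q$-isomorphic to $\T\times\mathbb G_{\mathrm a}^d$ for some torus $\T$ and some $d\geq0$. The closure in $\mathbb G_{\mathrm a}^d$ of a subgroup of $\Q^d$ is its complex linear span.
\end{enumerate}

\section{Linear algebraic groups}

This section proves Theorem~\ref{thm:A}. We start with the version of Fitting's lemma on which the whole paper rests.

\begin{lemma}\label{lem:fitting}
Let $\G$ be a $K$-group with no non-trivial finite normal subgroup, and suppose that $\G^\circ$ is $K$-indecomposable. Then a normal $K$-endomorphism $E$ of $\G$ is either an automorphism, or both nilpotent and central.
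\end{lemma}

\begin{proof}
By \ref{F1}, there is an $n\geq1$ with $E^n(\G)=E^{2n}(\G)$. Put $\mathbf I=E^n(\G)$ and $\mathbf N=\Ker E^n$. These are closed $K$-subgroups, and both are normal in $\G$ because $E$ is normal. The equality $E^n(\mathbf I)=\mathbf I=E^n(\G)$ shows that $\G=\mathbf N\mathbf I$ and that $\mathbf N\cap\mathbf I$ has dimension $0$. So $\mathbf N\cap\mathbf I$ is a finite normal subgroup, hence trivial, and
\[
\G=\mathbf N\times\mathbf I,\qquad \G^\circ=\mathbf N^\circ\times\mathbf I^\circ.
\]
By indecomposability, one of $\mathbf N$ and $\mathbf I$ is finite, hence trivial.

If $\mathbf N$ is trivial, then $\mathbf I=\G$ and $E$ is bijective. If $\mathbf I$ is trivial, then $E$ is nilpotent. In that case we use the identity
\[
xE(y)x^{-1}=E(xyx^{-1})=E(x)E(y)E(x)^{-1}\qquad(x,y\in\G),
\]
which says that $x$ and $E(x)$ act identically on $E(\G)$ by conjugation. By iteration, $x$ acts on $E(\G)$ as $E^n(x)=e$ does. Hence $E$ is central.
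\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $j$, and consider the normal $K$-endomorphisms
\[
E_i=\pi_j\circ\Phi\circ\pi_i\circ\Phi^{-1}|_{\G_j}\colon\G_j\longrightarrow\G_j\qquad(1\leq i\leq r).
\]
They satisfy $E_1(x)\cdots E_r(x)=x$ for all $x\in\G_j$. Since $\G_j$ is non-abelian, some $E_i$ is not central, and by Lemma~\ref{lem:fitting} this $E_i$ is surjective. As $E_i(\G_j)\leq\Phi_{ji}(\G_i)$, the component $\Phi_{ji}$ is surjective too. Choose such an $i$ and call it $\tau(j)$. For $k\neq\tau(j)$, the image of $\Phi_{jk}$ commutes with $\Phi_{j\tau(j)}(\G_{\tau(j)})=\G_j$, so it lies in $Z(\G_j)$.

If some $k$ were not in the image of $\tau$, then $\Phi(\G_k)$ would be central in $\G$. This is impossible, since $\Phi$ is injective and $\G_k$ is non-abelian. So $\tau$ is a permutation; let $\sigma=\tau^{-1}$. Surjectivity of $\Phi_{\sigma(i)i}$ gives $\dim\G_i\geq\dim\G_{\sigma(i)}$, and summing over $i$ shows that equality always holds. Thus $\Ker\Phi_{\sigma(i)i}$ is a finite normal subgroup of $\G_i$, hence trivial, and $\Phi_{\sigma(i)i}$ is a $K$-isomorphism.
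\end{proof}

\section{Finitely generated virtually solvable minimax groups}

\subsection{Hulls and extension of monomorphisms}\label{subsec:hull}

A group is \emph{minimax} if it has a finite subnormal series in which each factor satisfies the maximal or the minimal condition on subgroups. The \emph{Hirsch length} $h(\Lambda)$ of a virtually solvable group $\Lambda$ is the sum of the numbers $\dim_\Q(A\otimes\Q)$, where $A$ runs over the abelian factors of a finite subnormal series with finite or abelian factors. It is independent of the series, additive in extensions, monotone on subgroups and unchanged on passing to a subgroup of finite index. It is finite if $\Lambda$ is minimax.

The following notion goes back to Mostow \cite{Mos70} for polycyclic groups, and to Arapura and Nori \cite{AN99} for solvable groups of finite rank. We use the formulation of \cite{DP,DV26}.

\begin{definition}\label{def:hull}
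Let $\Gamma$ be a finitely generated virtually solvable minimax group. A \emph{$\Q$-algebraic hull} of $\Gamma$ is a $\Q$-group $\HH$, with an embedding $\Gamma\leq\HH(\Q)$, such that
\[
\overline\Gamma=\HH,\qquad \dim\U(\HH)=h(\Gamma),\qquad C_{\HH}(\U(\HH))\leq\U(\HH).
\]
\end{definition}

All three conditions pass to finite direct products, so a product of hulls is a hull of the product. For the rest of this subsection, $\Gamma$ is a group with hull $\HH$, and $\U=\U(\HH)$.

\begin{lemma}\label{lem:normal}
A subgroup $N\leq\HH$ that is normalized by $\U$ and satisfies $N\cap\U=\{e\}$ is trivial. In particular, $\HH$ has no non-trivial finite normal subgroup. Moreover, $Z(\Gamma)$ lies in $Z(\HH)$ and is torsion-free.
\end{lemma}

\begin{proof}
We have $[N,\U]\leq N\cap\U=\{e\}$, so $N\leq C_{\HH}(\U)\leq\U$ and $N$ is trivial. By density, $Z(\Gamma)\leq Z(\HH)\leq C_{\HH}(\U)\leq\U$. The remaining claims follow because $\U$ is torsion-free.
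\end{proof}

\begin{proposition}[{\cite[Theorem~A]{DP}}]\label{prop:extension}
Every monomorphism $\varphi\colon\Gamma\to\Gamma$ extends to a $\Q$-automorphism of $\HH$.
\end{proposition}

We follow the graph argument familiar from the polycyclic case \cite[Chapter~IV]{Rag72}, \cite[Appendix~A]{Bau04}. It requires a dimension count. For a virtually solvable group $\Lambda\leq\operatorname{GL}_n(\Q)$ of finite Hirsch length, put
\[
u(\Lambda)=\dim\U(\overline\Lambda),\qquad \delta(\Lambda)=h(\Lambda)-u(\Lambda).
\]

\begin{lemma}\label{lem:defect}
If $\Delta\leq\Lambda$, then $\delta(\Delta)\leq\delta(\Lambda)$. In particular, $\delta(\Lambda)\geq0$, and $\delta$ vanishes on every subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Neither $h$ nor $u$ changes on passing to a subgroup of finite index. Intersecting $\Delta$ and $\Lambda$ with $\overline\Lambda{}^\circ$, we may therefore assume that $\G=\overline\Lambda$ is connected, hence solvable. We induct on $\dim\G$, the case $\G=\{e\}$ being clear. Otherwise, the closure $[\G,\G]$ of $N=[\Lambda,\Lambda]$ is connected and has smaller dimension.

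Let $\mu\colon\G\to\G/[\G,\G]\cong\T\times\mathbb G_{\mathrm a}^d\to\mathbb G_{\mathrm a}^d$ be the projection from \ref{F4}, and put $M=\Lambda\cap\Ker\mu$, so that $N\leq M$. By \ref{F2}--\ref{F4}, $\mu$ maps $\U(\overline\Delta)$ onto the span of $\mu(\Delta)\leq\Q^d$, which has dimension $h(\mu(\Delta))$. The kernel of this map contains $\U(\overline{\Delta\cap N})$. Hence
\[
u(\Delta)\geq u(\Delta\cap N)+h(\mu(\Delta)).
\]
Equality holds for $\Delta=\Lambda$, because a unipotent element of $\Ker\mu$ has trivial image in $\T$ and so lies in $[\G,\G]=\overline N$. On the other hand,
\[
h(\Delta)=h(\Delta\cap N)+h\big((\Delta\cap M)/(\Delta\cap N)\big)+h(\mu(\Delta)).
\]
Subtracting, and applying the induction hypothesis to $\Delta\cap N\leq N$, we get
\[
\delta(\Delta)\leq\delta(\Delta\cap N)+h\big((\Delta\cap M)/(\Delta\cap N)\big)\leq\delta(N)+h(M/N)=\delta(\Lambda).
\]
The last assertions follow from $\delta(\{e\})=0=\delta(\Gamma)$.
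\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
Let $\mathbf D\leq\HH\times\HH$ be the closure of the graph of $\varphi$, with projections $p_1,p_2\colon\mathbf D\to\HH$. Then $p_1(\mathbf D)=\HH$ and $p_2(\mathbf D)=\overline{\varphi(\Gamma)}$. Both the graph and $\varphi(\Gamma)$ are isomorphic to $\Gamma$, so Lemma~\ref{lem:defect} gives
\[
\dim\U(\mathbf D)\leq h(\Gamma)=\dim\U,\qquad \dim\U\big(\overline{\varphi(\Gamma)}\big)=h(\Gamma)=\dim\U.
\]
By \ref{F3}, each $p_k$ therefore maps $\U(\mathbf D)$ onto $\U$ with finite, hence trivial, kernel. So $\Ker p_k$ contains no non-trivial unipotent element. The other projection identifies $\Ker p_k$ with a subgroup of $\HH$ that is normalized by $\U$ and meets $\U$ trivially. By Lemma~\ref{lem:normal}, both $p_1$ and $p_2$ are injective.

Thus $\Phi=p_2\circ p_1^{-1}$ is an injective $\Q$-endomorphism of $\HH$ extending $\varphi$. Its image is a closed subgroup with the same dimension and the same number of components as $\HH$, so $\Phi$ is an automorphism.
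\end{proof}

\subsection{Proof of Theorem \texorpdfstring{\ref{thm:B}}{B}}

From now on, $\Gamma=\Gamma_1\times\cdots\times\Gamma_r$ and the hulls $\HH_i$ are as in Theorem~\ref{thm:B}. By Lemma~\ref{lem:normal}, the groups $\HH_i$ satisfy the hypotheses of Theorem~\ref{thm:A} and Lemma~\ref{lem:fitting}. The second use of that lemma is the following.

\begin{lemma}\label{lem:center}
Every central endomorphism $\zeta$ of $\Gamma$ is trivial on $Z(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\zeta(z)\neq e$ for some $i$ and some $z\in Z(\Gamma_i)$. The group $\zeta(\Gamma_i)\leq Z(\Gamma)$ is finitely generated and torsion-free, hence free abelian. So there is a homomorphism $\lambda\colon\Gamma_i\to\mathbb Z$ with $m=\lambda(z)>0$. The endomorphism
\[
\alpha\colon\Gamma_i\longrightarrow\Gamma_i,\qquad \alpha(x)=xz^{\lambda(x)},
\]
is injective: if $\alpha(x)=e$, then $(1+m)\lambda(x)=0$, so $x=\alpha(x)=e$. By Proposition~\ref{prop:extension}, it extends to a $\Q$-automorphism $A$ of $\HH_i$.

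The map $E(x)=x^{-1}A(x)$ sends $\Gamma_i$, and hence by density all of $\HH_i$, into $Z(\HH_i)$. It is therefore a central, and so normal, $\Q$-endomorphism of $\HH_i$. It is not surjective, because $\HH_i$ is non-abelian. It is not nilpotent, because $E^n(z)=z^{m^n}\neq e$ for all $n$. This contradicts Lemma~\ref{lem:fitting}.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\varphi=\theta\cdot\zeta$, where $\theta$ is an endomorphism of $\Gamma$ and $\zeta$ is a central one. Then $\varphi$ is injective if and only if $\theta$ is, and $\varphi$ is bijective if and only if $\theta$ is.
\end{lemma}

\begin{proof}
Replacing $\zeta$ by its pointwise inverse exchanges the roles of $\varphi$ and $\theta$, so we only prove the ``if'' parts. By Lemma~\ref{lem:center}, $\varphi$ and $\theta$ agree on $Z=Z(\Gamma)$.

Let $\theta$ be injective and $\varphi(x)=e$. Then $\theta(x)=\zeta(x)^{-1}$ is central, so $x\in Z$ by injectivity. Hence $\theta(x)=\varphi(x)=e$ and $x=e$. If $\theta$ is bijective, then also $\varphi(Z)=\theta(Z)=Z$, and so $\varphi(\Gamma)=\varphi(\Gamma)Z=\theta(\Gamma)Z=\Gamma$.
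\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Existence.} By Proposition~\ref{prop:extension}, $\varphi$ extends to a $\Q$-automorphism $\Phi$ of the hull $\HH_1\times\cdots\times\HH_r$ of $\Gamma$. Let $\sigma$ be the permutation given by Theorem~\ref{thm:A}, so that $\HH_i$ is $\Q$-isomorphic to $\HH_{\sigma(i)}$. Each $\varphi_{ji}$ is the restriction of $\Phi_{ji}$. It is therefore injective if $j=\sigma(i)$, and has image in $Z(\Gamma_j)$ otherwise. Define endomorphisms $\theta$ and $\zeta$ of $\Gamma$ on the factors by
\begin{equation}\label{eq:factors}
\theta(x)=\varphi_{\sigma(i)i}(x),\qquad \zeta(x)=\prod_{j\neq\sigma(i)}\varphi_{ji}(x)\qquad(x\in\Gamma_i).
\end{equation}
They satisfy \ref{it:theta} and \ref{it:zeta}. The endomorphisms $\varphi$ and $\theta\cdot\zeta$ agree on every factor, so they are equal.

\smallskip
\noindent\emph{Uniqueness.} In any factorization satisfying \ref{it:theta} and \ref{it:zeta}, taking components gives \eqref{eq:factors}. As $\theta(\Gamma_i)$ is non-abelian, $\sigma(i)$ is the only index $j$ for which $\varphi_{ji}$ has non-central image. So $\varphi$ determines $\sigma$, and then $\theta$ and $\zeta$.

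\smallskip
\noindent\emph{Converse and automorphisms.} For any pair satisfying \ref{it:theta} and \ref{it:zeta}, Lemma~\ref{lem:perturb} shows that $\theta\cdot\zeta$ is a monomorphism, and that it is an automorphism exactly when $\theta$ is. In that case $\Gamma=\theta(\Gamma_1)\cdots\theta(\Gamma_r)$ with $\theta(\Gamma_i)\leq\Gamma_{\sigma(i)}$, which forces $\theta(\Gamma_i)=\Gamma_{\sigma(i)}$ for all $i$.
\end{proof}

\begin{remark}
The proof uses that $\HH_i$ is non-abelian, but never that $\HH_i^\circ$ is. This is why the infinite dihedral group, whose hull is $\mathbb G_{\mathrm a}\rtimes\{\pm1\}$, needs no separate treatment.
\end{remark}

\begin{thebibliography}{BCM06}

\bibitem[AN99]{AN99} D.~Arapura and M.~Nori, \emph{Solvable fundamental groups of algebraic varieties and K\"ahler manifolds}, Compositio Math. \textbf{116} (1999), 173--188.

\bibitem[Bau04]{Bau04} O.~Baues, \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}, Topology \textbf{43} (2004), 903--924.

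\bibitem[Bid08]{Bid08} J.~N.~S.~Bidwell, \emph{Automorphisms of direct products of finite groups II}, Arch. Math. (Basel) \textbf{91} (2008), 111--121.

\bibitem[BCM06]{BCM06} J.~N.~S.~Bidwell, M.~J.~Curran and D.~J.~McCaughan, \emph{Automorphisms of direct products of finite groups}, Arch. Math. (Basel) \textbf{86} (2006), 481--489.

\bibitem[Bor91]{Bor91} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[DP]{DP} J.~Der\'e and M.~Pengitore, \emph{Automorphism groups of solvable groups of finite abelian ranks}, arXiv:2506.07991.

\bibitem[DV26]{DV26} J.~Der\'e and K.~Vandermeersch, \emph{Automorphisms and monomorphisms of direct products of virtually solvable minimax groups}, arXiv:2602.24167.

\bibitem[FGH13]{FGH13} D.~J.~Fisher, R.~J.~Gray and P.~E.~Hydon, \emph{Automorphisms of real Lie algebras of dimension five or less}, J. Phys. A \textbf{46} (2013), 225204.

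\bibitem[Mos70]{Mos70} G.~D.~Mostow, \emph{Representative functions on discrete groups and solvable arithmetic subgroups}, Amer. J. Math. \textbf{92} (1970), 1--32.

\bibitem[Rag72]{Rag72} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem[Rob96]{Rob96} D.~J.~S.~Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem[Sen]{Sen} P.~Senden, \emph{The Reidemeister spectrum of direct products of nilpotent groups}, arXiv:2206.13853.

\end{thebibliography}

\end{document}
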